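\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\kb}{\bar\kappa}
\newcommand{\et}{\text{\rm\'et}}

\title[Grothendieck--Serre for $F_4$ by general position]
{The Grothendieck--Serre conjecture for $F_4$\\ by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a regular semilocal domain containing an infinite field. We give a short proof that two Albert algebras over $R$ are isomorphic if they are isomorphic over the fraction field. This contains the theorem of Petrov and Stavrova on groups of type $F_4$ with trivial $f_3$ invariant. The proof uses Popescu's theorem and textbook material. It uses no other case of the Grothendieck--Serre conjecture, no structure theory of Jordan algebras, and no theorem about non-split groups.
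\end{abstract}

\maketitle

\section{Introduction}

An \emph{Albert algebra}, or $27$-dimensional exceptional Jordan algebra, over a scheme is a unital quadratic Jordan algebra that is \'etale locally isomorphic to the split Albert algebra $J_0$. If $J$ is an Albert algebra over a ring $R$, then $H^1_{\et}(R,\Aut(J))$ is the set of isomorphism classes of Albert algebras over $R$, with base point $J$. The groups $\Aut(J)$ are exactly the simple group schemes of type $F_4$; see \cite{GPR}.

\begin{theorem}\label{main}
Let $R$ be a regular semilocal domain that contains a field and has infinite residue fields, and let $K$ be its fraction field. If $J$ and $J'$ are Albert algebras over $R$ with $J_K\cong J'_K$, then $J\cong J'$. Equivalently, for every Albert algebra $J$ over $R$ the map
\[
H^1_{\et}(R,\Aut(J))\longrightarrow H^1_{\et}(K,\Aut(J))
\]
has trivial kernel.
\end{theorem}

\subsection*{Previous results}
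Petrov and Stavrova \cite[Theorem~1]{PeS} proved this when $R$ contains an infinite perfect field and $J_K$ is a first Tits construction. They use the structure theory of Albert algebras to reduce to the Grothendieck--Serre conjecture for isotropic groups \cite{PSV,Pa16}, which they apply in types $F_4$, $E_7$ and $D_4$. Chernousov \cite{Ch} treated the case of trivial $g_3$ invariant over local rings containing $\mathbb Q$.

Fedorov and Panin \cite{FP} then proved the conjecture for all reductive groups when $R$ contains an infinite field, and Panin \cite{Pa20} did so when $R$ contains any field. Their argument was streamlined and extended in \cite{Fe,Ce,PaS,CF}. Liu \cite{Liu} has recently treated all unramified regular rings, using the results of \cite{PaS,CF} on the projective line as an input.

Thus the statement of Theorem~\ref{main} is known. The simplest complete proof I know of in the literature is the Fedorov--Panin argument with these later simplifications, specialized to $F_4$. After an application of Popescu's theorem, it runs as follows.
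\begin{enumerate}
\item A presentation lemma fibres a smooth variety into curves, and gives a torsor on a curve over $R$.
\item An ``equating'' lemma makes the group constant on a cover of this curve, as in \cite[Proposition~5.1]{PSV}.
\item The torsor is transferred to $\PP^1_R$ by gluing.
\item It is modified along a finite \'etale subscheme so that it becomes trivial on the closed fibres. This rests on two substantial theorems about possibly non-split groups over the residue fields. One describes the generically trivial torsors on the projective line \cite[Corollaire~3.10]{Gi02}. The other is the unramifiedness of the Whitehead group \cite[Fait~4.3, Lemme~4.5]{Gi09}.
\item A torsor on $\PP^1_R$ that is trivial on the closed fibres is shown to be constant.
\end{enumerate}

\subsection*{What is new}
The contribution of this paper is a simpler proof. It makes two changes, which I have not found in the literature.

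\emph{Both theorems used in step~(4) are eliminated.} We do not construct the modification over a residue field $\kappa$. We construct it over $\kb$, where the group is split and the task is easy, and we place it in a family of modifications parametrized by an affine space over $R$. Triviality is an open condition, so a general $R$-point of this affine space works (Proposition~\ref{line}).

\emph{Steps (1) and (2) are replaced by one Bertini argument.} We make the group constant first, by passing to a scheme of isomorphisms, and only then cut down to a curve. This is possible because that scheme is, \'etale locally on $R$, a linear transform of a variety over the ground field (Lemma~\ref{isom}). The same Bertini argument supplies the finite \'etale subscheme for step~(4).

We also work with algebras instead of torsors, so that step~(5) becomes a statement about vector bundles.

The overall strategy is that of \cite{CTO,PSV,FP}. In particular, the idea of modifying by unipotent elements along a finite \'etale subscheme is due to Fedorov and Panin. Slicing a compactified scheme of isomorphisms is the idea behind the equating lemma, and slicing by quadrics appears in \cite{FP}. Step~2 of the proof of Proposition~\ref{line} is the familiar uniformization argument over an algebraically closed field; compare \cite{DS}.

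\section{Standard facts}

From now on $R$ is as in Theorem~\ref{main}, and $k$ is its prime field. The letter $\kappa$ runs over the finitely many residue fields of $R$ at maximal ideals, and $\kb$ is an algebraic closure of $\kappa$. Finitely generated projective $R$-modules are free. A proper $R$-scheme with empty closed fibres is empty. We often denote an algebra and its pullbacks by the same letter.

Put $G=\Aut(J_0)\subset\GL_{27,k}$. This is the split simple group of type $F_4$ \cite[\S9]{GPR}, so it is smooth, connected and simply connected, of dimension $52$. Beyond this, we use only that an Albert algebra is a vector bundle equipped with finitely many tensors, namely the unit and the $U$-operator. We need the following five facts.

\medskip
\noindent\textbf{(A) Popescu's theorem} \cite[Tag~07GC]{SP}. \emph{A regular ring containing the perfect field $k$ is a filtered colimit of smooth $k$-algebras.}

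\medskip
\noindent\textbf{(B) Root subgroups} \cite[\S\S3,\,5]{St}. \emph{Let $x_\alpha\colon\mathbb G_a\to G$ be the root homomorphisms. For every field $F\supset k$, the elements $x_\alpha(a)$ with $a\in F$ generate $G(F)$.} This holds for every split simply connected semisimple group, by the Bruhat decomposition.

\medskip
\noindent\textbf{(C) General position.} \emph{Given a nonempty Zariski open set $U_\kappa\subset\kb^M$ for each $\kappa$, some element of $R^M$ maps into every $U_\kappa$.} Indeed, $\kappa^M$ is dense in $\kb^M$ because $\kappa$ is infinite, and $R\to\prod\kappa$ is surjective.

\medskip
\noindent\textbf{(D) Vector bundles on $\PP^1$.} \emph{In a family of vector bundles on $\PP^1$ over a noetherian base, triviality of the geometric fibre is an open condition. A vector bundle on $\PP^1_R$ that is trivial on every $\PP^1_{\kb}$ is trivial.}

Indeed, over a field a bundle $V$ is a sum of line bundles, so it is trivial if and only if $H^0(V(-1))=H^1(V(-1))=0$. This condition is insensitive to field extension, and it is open by semicontinuity. In the second statement, $H^1$ vanishes on the closed fibres, so bases on these fibres lift simultaneously to global sections \cite[III.12.11]{Ha}. The locus where these sections are dependent is proper over $R$ and has empty closed fibres, so it is empty.

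\medskip
\noindent\textbf{(E) Gluing.} Let $\pi\colon W\to\PP^1_R$ be \'etale. Let $Z\subset W$ be a closed subscheme that $\pi$ maps isomorphically onto a closed subscheme of $\PP^1_R$, again written $Z$. A section of an \'etale map is an open immersion, so $Z$ is open in $\pi^{-1}(Z)$. After shrinking $W$ around $Z$, we therefore have $\pi^{-1}(Z)=Z$. We then call $W$ a \emph{neighbourhood} of $Z$.

\emph{In this situation, giving an Albert algebra on $\PP^1_R$ is equivalent to giving one on $\PP^1_R\setminus Z$, one on $W$, and an isomorphism between them over $W\setminus Z$. This equivalence of categories persists under, and commutes with, any base change $R\to\Lambda$.} This is \'etale descent for the cover $\{\PP^1_R\setminus Z,\ W\}$. No further descent data are needed, because $W\times_{\PP^1}W$ is the union of two open subschemes: the diagonal, and the preimage of $\PP^1_R\setminus Z$.

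\section{Slicing the scheme of isomorphisms}

For a closed subscheme $D\subset\A^N_R$, let $\overline D$ be its closure in $\PP^N_R$, and put $D_\infty=\overline D\setminus D$. The following is a form of Bertini's theorem.

\begin{lemma}\label{slice}
Let $D\subset P\subset\A^N_R$ be closed subschemes, with $P$ smooth over $R$ of pure relative dimension $n$. Let $1\le r\le n$, and suppose that the fibres of $D_\infty$ have dimension less than $r$. Then there is an intersection $Q\subset\PP^N_R$ of $r$ quadrics through the origin of $\A^N_R$ such that:
\begin{enumerate}
\item[(i)] $P\cap Q$ is smooth over $R$ of relative dimension $n-r$ at every point of its closed fibres;
\item[(ii)] $Q\cap D_\infty=\emptyset$, and $D\cap Q$ is finite over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
First work over $\kb$. Consider the affine space of tuples $(q_1,\dots,q_r)$ of polynomials of degree at most $2$ without constant term. We regard them also as quadrics in $\PP^N$. Vanishing at a given point at infinity is a condition of codimension $r$ on the tuple. Hence a general tuple has no common zero on $D_\infty$.

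At a point $z\ne0$ of $P(\kb)$, the value and the differential of $q_i$ can be prescribed arbitrarily: multiply a linear form not vanishing at $z$ by a polynomial of degree at most $1$. So the tuples that vanish at $z$ and have dependent differentials on the tangent space $T_zP_{\kb}$ form a set of codimension $r+(n-r+1)=n+1$. Since $z$ varies in dimension $n$, a general tuple lies in none of these sets. At $z=0$ the differentials can still be prescribed arbitrarily. Thus, for a general tuple, the differentials are independent on $T_zP_{\kb}$ at every common zero $z\in P(\kb)$.

By (C), some tuple over $R$ has both properties over every $\kb$. The Jacobian criterion gives~(i). The proper $R$-scheme $Q\cap D_\infty$ has empty closed fibres, so it is empty. Therefore $D\cap Q=\overline D\cap Q$ is both affine and proper over $R$, hence finite.
\end{proof}

Let $J$ be an Albert algebra over $R$. Let $X\subset\A^m_k$ be a smooth integral closed subscheme, and let $\cA$ be an Albert algebra on $X$ whose underlying module is free. Define an $R$-scheme $P$ by
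\begin{equation}\label{defP}
P(\Lambda)=\{(y,\varphi)\;:\; y\in X(\Lambda),\ \ \varphi\colon J_\Lambda\xrightarrow{\ \sim\ }y^*\cA\}
\end{equation}
for $R$-algebras $\Lambda$, where $\varphi$ is an isomorphism of algebras. After a choice of bases, the coordinates $(y,\varphi,\varphi^{-1})$ make $P$ a closed subscheme of $\A^N_R$, with $N=m+2\cdot27^2$.

\begin{lemma}\label{isom}
The scheme $P$ is smooth over $R$, with nonempty fibres of pure dimension $\dim X+52$. If $D\subset P$ is the preimage of a closed subscheme $X'\subset X$, then the fibres of $D_\infty$ have dimension at most $\dim X'+51$.
\end{lemma}

\begin{proof}
Define $D_0\subset P_0\subset\A^N_k$ in the same way, with $(k,J_0)$ in place of $(R,J)$. These are $G$-torsors over $X'$ and $X$. The assertions hold for them, because over a field the boundary of a variety has smaller dimension than the variety.

Choose a faithfully flat \'etale $R$-algebra $R'$ and an isomorphism $\psi\colon (J_0)_{R'}\to J_{R'}$. The map
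\[
(y,\varphi,\varphi')\longmapsto(y,\ \varphi\psi,\ \psi^{-1}\varphi')
\]
is a \emph{linear} automorphism of $\A^N_{R'}$, so it extends to $\PP^N_{R'}$. It carries $P_{R'}$ to $(P_0)_{R'}$ and $D_{R'}$ to $(D_0)_{R'}$. Closure commutes with the flat base changes $R\to R'$ and $k\to R'$, so it also carries $(D_\infty)_{R'}$ to $((D_0)_\infty)_{R'}$. Smoothness and fibre dimensions can be checked over $R'$.
\end{proof}

\begin{corollary}\label{split}
For every Albert algebra $J$ over $R$ there is a finite \'etale $R$-algebra $S\neq0$ with $J_S\cong(J_0)_S$.
\end{corollary}

\begin{proof}
Take $X=X'=\Spec k$ and $\cA=J_0$, and apply Lemma~\ref{slice} with $D=P$ and $r=n=52$. Then $P\cap Q=\Spec S$ is finite over $R$. It is \'etale at its closed points, hence \'etale. It is nonempty, because $52$ quadrics have a common zero on a projective variety of dimension $52$, and $Q$ misses $P_\infty$. The resulting point of $P(S)$ is the required isomorphism.
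\end{proof}

\section{The projective line}

Let $t$ be the coordinate on $\A^1_R\subset\PP^1_R$.

\begin{proposition}\label{line}
Let $J$ be an Albert algebra over $R$, and let $\cE$ be one on $\PP^1_R$. Suppose that there is an isomorphism $\tau\colon\cE\to J$ over $\PP^1_R\setminus Z$, where $Z\subset\A^1_R$ is a closed subscheme finite over $R$. Then $\cE|_{t=0}\cong J$.
\end{proposition}

\begin{proof}
Enlarge $Z$ so that it contains the section $t=0$. We will modify $\cE$ away from $0$ and $\infty$ so that its underlying vector bundle becomes trivial.

\smallskip
\emph{Step 1: the modifications.}
Take $S$ as in Corollary~\ref{split}, let $d$ be its rank, and identify $J_S$ with $(J_0)_S$. By (C) there is $\theta\in S$ whose components $\theta_1,\dots,\theta_d$ in each $S\otimes_R\kb\cong\kb^d$ are distinct and lie outside $Z(\kb)$. The map $R[t]\to S$, $t\mapsto\theta$, is surjective by Nakayama's lemma. It identifies $\Spec S$ with a closed subscheme $Y\subset\PP^1_R$ disjoint from $Z$ and from $\infty$.

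Put $u=t-\theta\in S[t]$. The \'etale map $\A^1_S\to\PP^1_R$ sends $\{u=0\}$ isomorphically onto $Y$. By (E), some open $W\subset\A^1_S$ containing $\{u=0\}$ is a neighbourhood of $Y$. Remove from $W$ the preimage of $Z$. Then $\tau$ gives an isomorphism $\cE\to J_0$ over $W$, and $u$ is invertible on $W\setminus Y$.

For an $R$-algebra $\Lambda$ and an element
\[
g\in G\bigl((S\otimes_R\Lambda)[u,u^{-1}]\bigr),
\]
let $\cE^g$ be the Albert algebra on $\PP^1_\Lambda$ obtained by gluing $\cE$ on $(\PP^1_R\setminus Y)_\Lambda$ to $J_0$ on $W_\Lambda$ along $g\tau$. We will use elements of the form
\begin{equation}\label{word}
g(c)=x_{\alpha_1}(c_1u^{j_1})\cdots x_{\alpha_\ell}(c_\ell u^{j_\ell}),
\qquad c=(c_1,\dots,c_\ell)\in(S\otimes_R\Lambda)^\ell,
\end{equation}
where the $\alpha_\nu$ are roots and the $j_\nu$ are integers.

\smallskip
\emph{Step 2: for $\Lambda=\kb$, some $g$ of the form \eqref{word} has $\cE^g\cong J_0$.}
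In this step everything is base changed to $\kb$. Then $W$ is a disjoint union of open sets $W_1,\dots,W_d$ of $\A^1$, with $W_i\cap Y=\{\theta_i\}$. On $W_i$ we have $u=t-\theta_i$ and an isomorphism $\tau_i\colon\cE\to J_0$. An element $g$ is a tuple $(g_1,\dots,g_d)$ with $g_i\in G(\kb[u,u^{-1}])$.

We first trivialize $\cE$ on the affine line $L=\PP^1\setminus\{\theta_1\}$. The $G$-torsor $T=\Isom(J_0,\cE|_L)$ has the rational section $\tau_1^{-1}$. Let $B\subset G$ be a Borel subgroup. Since $T/B$ is proper over $L$, the induced rational section of $T/B$ extends to $L$. So $T$ comes from a $B$-torsor. That torsor is trivial, because $B$ is an iterated extension of copies of $\mathbb G_m$ and $\mathbb G_a$, and $\operatorname{Pic}(L)=H^1(L,\cO)=0$. We obtain an isomorphism $\sigma\colon\cE|_L\to J_0$.

By (B), the element $\gamma=\sigma\tau_1^{-1}\in G(\kb(u))$ is a finite product of elements $x_\alpha(a)$ with $a\in\kb(u)$. Replace each $a$ by a truncation of its Laurent expansion at $u=0$, and call the resulting product $g_1$. As the truncations get longer, the matrix $\gamma g_1^{-1}$ tends $u$-adically to $1$. So we may assume that
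\[
\gamma g_1^{-1}\in G(\kb(u))\cap\GL_{27}\bigl(\kb[u]_{(u)}\bigr)=G\bigl(\kb[u]_{(u)}\bigr).
\]
Put $g=(g_1,1,\dots,1)$. Since each $x_\alpha$ is additive, $g$ has the form \eqref{word}, with all $c_\nu$ in $\kb\times0\times\dots\times0$.

For every $i$, the automorphism $\sigma\tau_i^{-1}g_i^{-1}$ of $J_0$ over $W_i\setminus\{\theta_i\}$ extends to an automorphism over $W_i$. For $i=1$ this holds by the choice of $g_1$. For $i>1$ it holds because $g_i=1$ and $W_i\subset L$. These automorphisms glue with $\sigma|_{\PP^1\setminus Y}$ to an isomorphism $\cE^g\to J_0$ on $\PP^1_{\kb}$.

\smallskip
\emph{Step 3: a general modification over $R$.}
Step 2 gives a list of pairs $(\alpha_\nu,j_\nu)$ for each $\kappa$. Concatenate these lists. Since $x_\alpha(0)=1$, the resulting list works for every $\kappa$. Fix it, and let $\ell$ be its length.

A basis of $S$ identifies $(S\otimes_R\Lambda)^\ell$ with $\Lambda^{d\ell}$. Taking for $\Lambda$ the polynomial ring over $R$ in $d\ell$ variables, we see that the algebras $\cE^{g(c)}$ form a family parametrized by $\A^{d\ell}_R$. The set
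\[
U_\kappa=\{c\in\kb^{d\ell}:\ \text{the vector bundle underlying $\cE^{g(c)}$ is trivial}\}
\]
is open by (D) and nonempty by Step 2. By (C), some $c\in R^{d\ell}$ maps into every $U_\kappa$. By (D), the algebra $\cE'=\cE^{g(c)}$ on $\PP^1_R$ is then trivial as a vector bundle.

In a global basis, the structure constants of $\cE'$ lie in $H^0(\PP^1_R,\cO)=R$. Hence $\cE'|_{t=0}\cong\cE'|_{t=\infty}$. Since $\cE'$ agrees with $\cE$ away from $Y$, we conclude that $\cE|_{t=0}\cong\cE|_{t=\infty}\cong J$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\emph{Spreading out.}
The algebras $J$ and $J'$ become isomorphic after inverting one nonzero element of $R$. This isomorphism, the structure constants of the two algebras, and splittings of both over a faithfully flat \'etale $R$-algebra are finitely presented data. By (A) and the usual limit arguments \cite[\S8 and 17.7.8]{EGA}, they descend to a smooth $k$-algebra. We obtain a smooth affine $k$-scheme $X$, a point $\xi\in X(R)$, a function $f$ on $X$, and Albert algebras $\cA,\cA'$ on $X$ with free underlying modules, such that
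\[
\xi^*\cA=J,\qquad \xi^*\cA'=J',\qquad \xi^*f\ne0,\qquad \cA\cong\cA'\ \text{ over }\{f\neq0\}.
\]
Replace $X$ by the connected component through which $\xi$ factors. Then $X$ is integral, and $X'=\{f=0\}$ has dimension less than $\dim X$.

Let $P\subset\A^N_R$ be the scheme \eqref{defP}, of relative dimension $n=\dim X+52$. Let $D\subset P$ be the preimage of $X'$, and put $e=(\xi,\mathrm{id})\in P(R)$. On $P$ there is a tautological isomorphism $J\cong\cA$. Therefore the pullback of $\cA'$ to $P$ satisfies
\begin{equation}\label{key}
\cA'\cong J\ \text{ over }P\setminus D,\qquad e^*\cA'=J'.
\end{equation}

\emph{Cutting down to a curve.}
Translate $\A^N_R$ so that $e$ is the origin. This does not change $D_\infty$, whose fibres have dimension at most $n-2$ by Lemma~\ref{isom}. Lemma~\ref{slice} with $r=n-1$ gives a closed subscheme $C=P\cap Q$ containing $e$. It is smooth of relative dimension $1$ along its closed fibres, and its closed subscheme $Z=(C\cap D)\cup e$ is finite over $R$.

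\smallskip
\emph{Passing to the line.}
By (C) there is a linear form $t$ on $\A^N_R$ that, for every $\kappa$, is injective on the finite set $Z(\kb)$ and is nonzero on the tangent line of $C_{\kb}$ at each point of that set. Then $t\colon C\to\A^1_R$ is \'etale at the closed points of $Z$, hence on an open set containing $Z$. Each map $Z_{\kb}\to\A^1_{\kb}$ is injective on points and on tangent vectors, so it is a closed immersion. By Nakayama's lemma, $t$ embeds $Z$ in $\A^1_R$. The image is closed in $\PP^1_R$ because it is finite over $R$.

By (E), some open $W\subset C$ is a neighbourhood of $Z$. Since $W\setminus Z\subset P\setminus D$, we can use \eqref{key} to glue $\cA'$ on $W$ to $J$ on $\PP^1_R\setminus Z$. The result is an Albert algebra $\cE$ on $\PP^1_R$ that is isomorphic to $J$ away from $Z$. The section $e$ of $W$ lies over $t=0$, so $\cE|_{t=0}\cong e^*\cA'=J'$. Proposition~\ref{line} now gives $J'\cong J$. \qed

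\end{document}
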